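# Peeling leaves: a short proof of the scaling limit of critical random graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi and Sen found the metric scaling limit of critical random graphs with prescribed degrees under a third moment condition. The core of their result is a limit theorem for uniform connected graphs with given degrees and fixed surplus. We give a short proof of both theorems and of the accompanying enumeration formula. We encode a connected graph by deleting its leaves in rounds. The first repeat in the code determines the distances between sampled vertices. The later repeats bound the distance to every other vertex. No limit theorem or height bound for random trees is assumed.

## 1. Introduction

### Statements

A *pairing* with degrees $(d_v)$ is a perfect matching of the half-edges $(v,i)$, $1\le i\le d_v$. We view it as a multigraph. The configuration model is a uniform pairing. Each simple graph comes from $\prod_v d_v!$ pairings, so conditioning on simplicity gives a uniform simple graph.

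The *surplus* of a connected multigraph is $\#\text{edges}-\#\text{vertices}+1$. Connected graphs carry the graph distance and the uniform probability measure on vertices, and $cX$ denotes $X$ with distances multiplied by $c$. Convergence of spaces is in the Gromov–Hausdorff–Prokhorov (GHP) topology.

Let $\mathbf e$ be a standard Brownian excursion. Let $\mathcal T$ be the real tree coded by $2\mathbf e$, with root $z_1$ and mass measure $\mu$. It is compact and $\mu$ has full support. For $k\ge0$ define the measure

$$Q_k=\mathbb P(d\mathcal T)\prod_{i=1}^k\mu(dx_i)\,\mathrm{Leb}_{[z_1,x_i]}(dy_i),\qquad\text{of total mass}\quad Z_k=2^k\,\mathbb E\Big[\Big(\int_0^1\mathbf e\Big)^k\Big].$$

Sample from $Q_k/Z_k$ and glue each $x_i$ to $y_i$. The result is the space $M^{(k)}$ of [BS].

Now let $(d_1,\dots,d_n)$ be degree sequences with even sum, and let $D_n$ be the degree of a uniform vertex. Assume that, for some $\lambda\in\mathbb R$,

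$$D_n\xrightarrow{d}D,\quad \mathbb P(D=1)>0,\quad \mathbb ED_n^3\to\mathbb ED^3<\infty,\quad \frac{\mathbb E[D_n(D_n-1)]}{\mathbb ED_n}=1+\frac{\lambda+o(1)}{n^{1/3}}.\tag{1}$$

Put $\alpha=\mathbb ED$ and $\sigma^2=\mathbb E[D(D-1)(D-2)]/\alpha$. Since $\mathbb E[D(D-2)]=0$ and $\mathbb P(D=1)>0$, we have $\mathbb P(D\ge3)>0$ and $\sigma>0$.

Let $W$ be a Brownian motion, and reflect $\sigma W(t)+\lambda t-\sigma^2t^2/(2\alpha)$ at its running minimum. Let $\gamma_1\ge\gamma_2\ge\dots>0$ be the excursion lengths. Let $k_i$ be the number of points of an independent planar Poisson process of rate $1/\alpha$ under the $i$th excursion.

**Theorem A** ([BS, Theorem 2.2]). *Assume (1). Let $C_1,C_2,\dots$ be the components, in decreasing order of size, of either the configuration model or the uniform simple graph. Then, in the product GHP topology,*

$$\big(n^{-1/3}C_i\big)_{i\ge1}\xrightarrow{d}\big(\sigma^{-1}\sqrt{\gamma_i}\,M_i\big)_{i\ge1}.$$

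*Here, given $(\gamma_i,k_i)_{i\ge1}$, the $M_i$ are independent and $M_i$ has the law of $M^{(k_i)}$.*

Ties in size are broken by smallest vertex label.

**Theorem B** ([BS, Theorems 2.4 and 2.5]). *Fix $k\ge0$ and $\sigma,\beta>0$. Consider sequences $(d_1,\dots,d_m)$ of positive integers, with $m\to\infty$, such that*

$$\sum_v d_v=2(m-1+k),\quad \frac1m\sum_v(d_v-1)(d_v-2)\to\sigma^2,\quad \Delta:=\max_v d_v=o(\sqrt m),\quad \#\{v:d_v\ge3\}\ge\beta m.\tag{2}$$

*Let $G$ be a uniform connected pairing, or a uniform connected simple graph, with these degrees. Then $(\sigma/\sqrt m)\,G\xrightarrow{d}M^{(k)}$. The number of connected simple graphs with these degrees is asymptotic to*

$$\frac{\sigma^k}{k!}\,\mathbb E\Big[\Big(\int_0^1\mathbf e\Big)^k\Big]\,\frac{(m+k-2)!\;m^{k/2}}{\prod_v(d_v-1)!}.$$

In [BS] the empirical degree law is assumed to converge, with its second moment, to a law of mean 2 that charges 1. This implies the last three conditions of (2). The enumeration formula is theirs, since $(m+2k-2)!\sim(m+k-2)!\,m^k$.

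### Previous proofs

The limit spaces were found for Erdős–Rényi graphs by Addario-Berry, Broutin and Goldschmidt [ABG1]. The case $k=0$ of the limit in Theorem B is due to Broutin and Marckert [BM].

Bhamidi and Sen write $G$ as a tilted depth-first tree with $k$ extra edges and analyse the tilt. Their proof rests on [BM], a height bound [AB], concentration and continuity results from [BHS], and the lower mass criterion of [ALW].

The most direct later route that I know is Blanc-Renaudie's. He proves a limit theorem for trees by stick-breaking [BR1]. He then passes to graphs by breaking cycles, which produces an unbounded bias that must be controlled [BR2]. His results also cover heavy-tailed degrees, which we do not treat. For i.i.d. degrees see [CKG].

### What is new

The theorems are known, and the contribution is the proof. It treats all $k$ at once, with no preliminary theorem about trees. One bijection (Lemma 1) reduces both halves of GHP convergence to statements about a random ordering.

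* Sampled distances and the enumeration follow from one birthday-problem estimate.
* Tightness follows by taking expectations in the deterministic inequality (3). This replaces multiscale arguments such as those of [BR1, AD].

Several ingredients have precedents. Codes for labelled trees that delete leaves in stages go back to Neville [N], and Deo and Micikevicius [DM] read the diameter from such a code. I have not found them used for scaling limits. Kernel descriptions of the limit appear in [ABG2, AG]. Concatenating kernel paths and recording a composition is used in [AC] for diameter bounds. The link between random trees and the birthday problem is developed in [CP].

### Results used

Beyond textbook probability we use three results. Theorem B needs only the first. The other two say nothing about distances, and [BS] relies on the same sources. Write $\phi(s)=se^{-s^2/2}$.

**(F1)** ([A1]; see also [LG, Section 2].) The subtree of $\mathcal T$ spanned by the root and $j\ge1$ independent $\mu$-points has these $j+1$ points as leaves, and its branch points have degree 3. On each such leaf-labelled tree, the $2j-1$ edge lengths have density $\phi(\text{total length})$.

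**(F2)** ([DHLS, Theorems 1 and 2].) Assume (1), and let $s_i$ be the surplus of $C_i$ in the configuration model. Then $(n^{-2/3}|C_i|,s_i)_i\xrightarrow{d}(\gamma_i,k_i)_i$ in the product topology. Moreover, $n^{-4/3}\sum_i|C_i|^2$ and $n^{-2/3}\sum_i|C_i|s_i$ are tight.

**(F3)** ([J]; see also [H, Chapter 7].) Suppose $D_n\xrightarrow{d}D$ and $\mathbb ED_n^2\to\mathbb ED^2\in(0,\infty)$. Then the probability that the configuration model is simple tends to $e^{-\nu/2-\nu^2/4}$, where $\nu=\mathbb E[D(D-1)]/\mathbb ED$.

## 2. The peeling code

Sections 2–5 assume (2). Fix $r\ge2$. Let $G$ be a connected pairing with distinct *marked* vertices $u_1,\dots,u_r$.

In each *round*, delete simultaneously all unmarked vertices of current degree 1. Two such vertices are never adjacent, because they would form the whole graph. So a round preserves connectivity, surplus, and the distances between survivors. After some number $H$ of rounds nothing is left to delete. What remains is the *skeleton*. Every vertex is within distance $H$ of it.

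The *nodes* are the marks and the vertices of skeleton degree at least 3. Let $B$ be the set of nodes. They cut the skeleton into paths, possibly closed, which we call *arcs*. Matching the two end half-edges of each arc gives the kernel of $G$.

In general, a *kernel* $K$ consists of the marks, a set $B$ containing them, and a matching of some half-edges of $B$. The matching must make $B$ a connected multigraph of surplus $k$ in which unmarked vertices have degree at least 3. It has $p=|B|+k-1$ edges. Fix an order and an orientation of these edges for every $K$, and put $N=m-|B|$.

Each vertex $v\notin B$ has a distinguished half-edge, its *stem*, and it *records* one other half-edge.

* If $v$ lies on an arc, its stem is its backward half-edge, and it records its forward half-edge.
* If $v$ is deleted, its stem is its last remaining half-edge, and it records the partner of that half-edge.

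Half-edges that are neither stems nor used by $K$ are called *slots*. The *owner* of a slot is the vertex it belongs to. For any choice of stems there are $2(m-1+k)-2p-N=N$ slots. In $G$, each slot is recorded exactly once.

List first the records of the arc vertices, in order along the arcs. Then list the records of rounds $H,H-1,\dots,1$, ordering each round by the labels of the deleted vertices. This gives an ordering $w=(w_1,\dots,w_N)$ of the slots. Let $\ell_i$ be the number of interior vertices of the $i$th arc.

For any ordering $w$, let $V_t$ be the set of vertices outside $B$ that own one of $w_1,\dots,w_t$. Put

$$R(t)=t-|V_t|,\qquad \tau=\max\{t:R(t)=0\}.$$

Thus $R(t)$ counts the *repeats* up to position $t$, meaning slots owned by a node or by the owner of an earlier slot.

**Lemma 1.** *Fix $K$. The map $G\mapsto(\text{stems},w,\ell)$ is a bijection from the connected pairings with kernel $K$ onto the triples consisting of one half-edge at each $v\notin B$, an ordering $w$ of the resulting slots, and a vector $\ell\in\mathbb Z_{\ge0}^p$ with sum $\tau$. The skeleton has vertex set $B\cup V_\tau$, and*

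$$H\le\sum_{t=\tau+1}^N\frac1{R(t)}.\tag{3}$$

*Proof.* Let $A_h$ be the set of vertices outside $B$ that survive $h$ rounds, and let $t_h=|A_h|$. The slots still in use after $h$ rounds are those recorded by $A_h$, namely $w_1,\dots,w_{t_h}$. A vertex of $A_h$ still uses its stem, so it survives the next round exactly when it owns one of these slots. Hence

$$A_0=[m]\setminus B,\qquad A_{h+1}=V_{t_h},\qquad t_{h+1}=t_h-R(t_h).\tag{4}$$

For any ordering $w$, the map $t\mapsto|V_t|$ is nondecreasing, fixes $\tau$, and strictly lowers every $t>\tau$. So (4) defines nested sets that shrink strictly until they reach $V_\tau$. This identifies the skeleton and gives $\sum_i\ell_i=\tau$.

It also shows how to recover $G$. Thread the owners of $w_1,\dots,w_\tau$ along the edges of $K$ as prescribed by $\ell$, entering each by its stem and leaving by its listed slot. Then, for each $h$, pair the stems of $A_h\setminus A_{h+1}$, in label order, with $w_{t_{h+1}+1},\dots,w_{t_h}$. Thus the map is injective.

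Apply this recipe to an arbitrary triple. Every half-edge is used once. The vertices of $A_h\setminus A_{h+1}$ are attached to $B\cup A_{h+1}$, so the pairing is connected. The subgraph on $B\cup A_h$ uses exactly the slots $w_1,\dots,w_{t_h}$. Its unmarked leaves are therefore $A_h\setminus V_{t_h}=A_h\setminus A_{h+1}$. So peeling returns $K$ and the given triple, and the map is onto.

Finally, $R(t)\le R(t_h)=t_h-t_{h+1}$ for $t_{h+1}<t\le t_h$. Each round therefore contributes at least 1 to the sum in (3). ∎

For example, take the path $u_1au_2$, join $a$ to a vertex $c$, and attach two leaves to $c$. The owners of $w$ are $a,a,c,c$. So $R=(0,1,1,2)$, $\tau=1$ and $(t_0,t_1,t_2)=(4,2,1)$.

## 3. The law of the skeleton

Write $\rho_j=\int_0^\infty s^j\phi(s)\,ds$ and

$$I_p=\int_{\mathbb R_+^p}\phi(x_1+\dots+x_p)\,dx=\frac{\rho_{p-1}}{(p-1)!}.$$

The degrees $j_v$ in a kernel satisfy $\sum_{v\in B}(j_v-2)=2k-2$. So $|B|$ and $p$ are bounded in terms of $r$ and $k$. In this section $r$ is fixed, and all estimates are uniform in the kernel and the stems.

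### The first repeat

Let $\mathbb P_0$ be the law under which $w$ is uniform. Generate $w$ by giving the slots independent uniform times in $[0,1]$. Let $T$ be the time of $w_{\tau+1}$, with $T=1$ if $\tau=N$.

**Lemma 2.** *For each $j\ge0$, $\ \mathbb E_0T^j\sim\rho_j(\sigma\sqrt m)^{-j}$ and $\mathbb E_0\tau^j\sim\rho_j(\sqrt m/\sigma)^j$.*

*Proof.* The nodes own $a_0\le|B|\Delta=o(\sqrt m)$ slots. For $x<1$,

$$\mathbb P_0(T>x)=(1-x)^{a_0}\prod_{v\notin B}\Big(1-\mathbb P\big(\mathrm{Bin}(d_v-1,x)\ge2\big)\Big).$$

Take $x=y/(\sigma\sqrt m)$ with $y$ fixed. Then $\Delta x\to0$, so the binomial probabilities are uniformly small and equal $(1+o(1))\binom{d_v-1}2x^2$. By (2) their sum tends to $y^2/2$. Hence $\mathbb P_0(\sigma\sqrt m\,T>y)\to e^{-y^2/2}$.

Also $\mathbb P_0(T>x)\le(1-x^2)^{\beta m-|B|}\le e^{-\beta mx^2/2}$ for large $m$. Dominated convergence gives the first claim.

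Given $w$, the time $T$ is the $(\tau+1)$th smallest of $N$ uniform variables. Therefore

$$\mathbb E_0[(\tau+1)\cdots(\tau+j)]=(N+1)\cdots(N+j)\,\mathbb E_0T^j.\tag{5}$$

The second claim follows by induction on $j$. ∎

By Lemma 1, (5), and the identity $N+p-1=m+k-2$, the number of connected pairings with kernel $K$ is

$$N!\;\mathbb E_0\binom{\tau+p-1}{p-1}\prod_{v\notin B}d_v\;=\;(m+k-2)!\,\frac{\mathbb E_0T^{p-1}}{(p-1)!}\prod_{v\notin B}d_v.\tag{6}$$

From now on $G$ is a uniform connected pairing with uniform distinct marks. Given $K$ and the stems, Lemma 1 shows that $w$ has density

$$g=\binom{\tau+p-1}{p-1}\Big/\mathbb E_0\binom{\tau+p-1}{p-1}$$

with respect to $\mathbb P_0$. Given $w$, the vector $\ell$ is a uniform composition of $\tau$.

By Lemma 2, the $j$th moment of $\sigma\tau/\sqrt m$ under this law tends to $\rho_{p-1+j}/\rho_{p-1}$. These are the moments of $\chi_{p+1}$, the norm of a standard Gaussian vector in $\mathbb R^{p+1}$, whose density is proportional to $s^{p-1}\phi(s)$. The method of moments and Lemma 2 give

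$$\sigma\tau/\sqrt m\xrightarrow{d}\chi_{p+1},\qquad \mathbb E_0g^2=O(1).\tag{7}$$

A uniform composition of a large integer, divided by that integer, is asymptotically uniform on the simplex. Hence, given $K$,

$$\sigma\ell/\sqrt m\ \text{ converges in law to the density }\ \phi(x_1+\dots+x_p)/I_p.\tag{8}$$

### Summing over kernels

Let $b=|B|$, and give $u_i$ the number $i$. Number the unmarked nodes $r+1,\dots,b$ uniformly at random. At each node, number the kernel half-edges uniformly at random. This turns $K$ into a pairing on $[b]$, called its *shape*, with degrees $j_1,\dots,j_b$. There are finitely many shapes.

Call a shape *cubic* if $j_i=1$ for $i\le r$ and $j_i=3$ for $i>r$. Let $\mathcal K$ be the set of cubic shapes, that is, of all connected pairings of surplus $k$ with such degrees. Each has $q=r+2k-2$ vertices of degree 3 and $p=2r+3k-3$ edges. The set is nonempty: add loops at $k$ leaves of a binary tree with $r+k$ leaves. Put $c=|\mathcal K|\,I_p/(q!\,6^q)$.

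**Lemma 3.** *The shape converges in law to a uniform element of $\mathcal K$. The number of connected pairings is asymptotic to $c\,(\sigma\sqrt m)^k\,(m+k-2)!\prod_vd_v$.*

*Proof.* Write $(x)_j$ for the falling factorial. Give each marked, numbered, connected pairing the weight $1/((b-r)!\prod_ij_i!)$. The total weight is $(m)_r$ times the number of connected pairings.

A numbered kernel of a given shape is specified by distinct vertices $v_1,\dots,v_b$, together with one of $(d_{v_i})_{j_i}$ choices of half-edges at each $v_i$. By (6) and Lemma 2, the weight of that shape, divided by $(m+k-2)!\prod_vd_v$, is

$$(1+o(1))\,\frac{I_p\,\sigma^{1-p}}{(b-r)!\prod_ij_i!}\cdot\Bigg[m^{(1-p)/2}\sum_{v_1,\dots,v_b\text{ distinct}}\ \prod_{i=1}^b(d_{v_i}-1)_{j_i-1}\Bigg].\tag{9}$$

Put $\theta_j=m^{-(j-1)/2}\sum_v(d_v-1)_{j-1}$. By (2),

$$\theta_1=m,\qquad\theta_2\sim\sqrt m,\qquad\theta_3\to\sigma^2,\qquad\theta_j\le(\Delta/\sqrt m)^{j-3}\theta_3\to0\quad(j\ge4).$$

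Since $\sum_i(j_i-1)=p+k-1$, dropping distinctness bounds the bracket in (9) by $m^{k/2}\prod_i\theta_{j_i}$. This is $o(m^{r+k/2})$ unless the shape is cubic.

For a cubic shape, distinctness costs only a factor $1-o(1)$. Indeed, each term of $\sum_v1$ and of $\sum_v(d_v-1)_2$ is a vanishing fraction of its sum. As $2q+1-p=k$, expression (9) is then asymptotic to $m^r(\sigma\sqrt m)^kI_p/(q!\,6^q)$. This is the same for all cubic shapes, and both claims follow. ∎

Let $\Gamma_r$ be the metric graph with a uniform shape in $\mathcal K$ and an independent vector of edge lengths with the density in (8). Give it the uniform measure on its $r$ leaves.

Let $\Gamma_r(G)$ be the skeleton of $G$, with each edge a segment of length $\sigma/\sqrt m$ and with the uniform measure on the marks. A metric graph of fixed shape is GHP-continuous in its edge lengths. So (8) and Lemma 3 give

$$\Gamma_r(G)\xrightarrow{d}\Gamma_r.\tag{10}$$

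Every cycle of $G$ contains a whole arc, and all arc lengths tend to infinity in probability. Hence

$$\mathbb P(G\text{ is simple})\to1.\tag{11}$$

## 4. The skeleton of the limit

In the construction of $M^{(k)}$, sample further independent $\mu$-points $z_2,z_3,\dots$. Let $\Gamma_r(M)$ be the image in $M^{(k)}$ of the subtree spanned by $z_1,\dots,z_r,x_1,\dots,x_k$, with the uniform measure on $z_1,\dots,z_r$. This subtree contains all the glued points, so $\Gamma_r(M)$ is a metric graph isometrically embedded in $M^{(k)}$.

The $z_i$ are almost surely dense, and their empirical measures converge to $\mu$. By compactness,

$$\Gamma_r(M)\to M^{(k)}\quad\text{almost surely as }r\to\infty.\tag{12}$$

**Lemma 4.** *$\Gamma_r(M)$ has the law of $\Gamma_r$, and $c=Z_k/(2^kk!)$.*

*Proof.* Before gluing, the spanned subtree has a combinatorial *type*. This is a tree with labelled leaves $z_1,\dots,z_r,x_1,\dots,x_k$ and labelled vertices $y_1,\dots,y_k$ of degree 2, where $y_i$ lies between $z_1$ and $x_i$. All its other vertices are unlabelled and have degree 3. It has $p$ edges.

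Splitting an edge at Lebesgue-distributed points is a change of variables with Jacobian 1. So by (F1), under $Q_k$ the edge lengths have density $\phi(\text{total length})$ on every type. In particular, every type has mass $I_p$.

Glue each $x_i$ to $y_i$, and number the $q$ vertices of degree 3 and their half-edges uniformly. This gives a shape in $\mathcal K$. A type has no nontrivial automorphism, so each numbered type has mass $I_p/(q!\,6^q)$.

An *opening* of $\kappa\in\mathcal K$ is a set of $k$ half-edges, at distinct vertices of degree 3, with the following property. Moving each of them from its vertex $y$ to a new leaf $x$ yields a tree, rooted at vertex 1, in which each $x$ descends from its $y$. The numbered types that glue to $\kappa$ correspond exactly to openings with an ordering of their $k$ elements.

We claim that every $\kappa$ has exactly $2^k$ openings. Choose a cyclic order of the half-edges at each vertex of degree 3. There are $2^q$ choices. Run depth-first search from vertex 1, trying the two exits of each new vertex in cyclic order after the entrance. When an edge leads to a visited vertex $y$, move the arriving half-edge to a new leaf and backtrack.

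That half-edge had not been used, so it is the second exit of $y$, and the search from the first exit is still in progress. Hence the new leaf descends from $y$. The search ends with a tree, so it moves exactly $k$ half-edges, and these form an opening.

A given opening is produced if and only if the cyclic order at each of its $k$ vertices is (parent, child, moved half-edge). We have just seen that this is necessary. If it holds, the search follows the depth-first search of the opened tree step by step, because it reaches each $x$ after entering the corresponding $y$ and before backtracking to $y$. So each opening comes from $2^{q-k}$ choices, which proves the claim.

Thus every $\kappa\in\mathcal K$ has $Q_k$-mass $2^kk!\,I_p/(q!\,6^q)$, with length density proportional to $\phi(\text{total length})$. This is the first assertion. Summing over $\kappa$ gives $Z_k=2^kk!\,c$. ∎

## 5. Tightness and the proof of Theorem B

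**Lemma 5.** *For every $\varepsilon>0$, $\ \lim_{r\to\infty}\limsup_{m\to\infty}\mathbb P(H>\varepsilon\sqrt m)=0$.*

*Proof.* By Lemma 3 we may condition on a kernel of cubic shape, and on the stems. Let $a$ be the number of slots after position $\tau+1$ that are owned by $V_\tau$. Let $a'$ be the number of vertices of degree at least 3 outside the skeleton. Fix $L>0$ and put

$$\mathcal E=\{a-1\ge\beta L\sqrt m,\ \ a'-1\ge\beta m/2\}.$$

*The event $\mathcal E$ is likely.* Let $t=\lceil L\sqrt m\rceil$. At least $2(\beta m-|B|)$ of the $N\le m$ slots belong to vertices outside $B$ of degree at least 3. By Chebyshev's inequality, with $\mathbb P_0$-probability $1-o(1)$ at least $\beta t+2$ of them lie in the first $t$ positions. The same holds under the true law, by Cauchy–Schwarz and $\mathbb E_0g^2=O(1)$.

If also $\tau\ge t$, these slots have distinct owners in $V_\tau$. Each owner has another slot after position $\tau$, so $a\ge\beta t+1$. Moreover $a'\ge\beta m-|B|-\tau$. By (7),

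$$\limsup_m\mathbb P(\mathcal E^c)\le\mathbb P(\chi_{p+1}\le\sigma L).$$

*On $\mathcal E$, the mean of $H$ is small.* Condition on $\tau$ and $w_1,\dots,w_{\tau+1}$, which determine $\mathcal E$. Since $g$ depends only on $\tau$, the remaining slots are in uniform order. Generate that order with fresh independent uniform times. At each of the $a'$ vertices, designate two slots.

Fix a remaining slot and condition on its time being $x$. At its position we have $R\ge1+X$. Here the 1 counts $w_{\tau+1}$, and $X$ counts

* the other slots, among the $a$, with time less than $x$;
* the vertices among the $a'$, other than its owner, whose two designated slots both have time less than $x$.

So $X$ is a sum of independent indicators, with $\mathbb EX\ge(a-1)x+(a'-1)x^2$. For any such sum,

$$\mathbb E\frac1{1+X}=\int_0^1\mathbb E[s^X]\,ds\le\int_0^1e^{-(1-s)\mathbb EX}\,ds\le\min\Big(1,\frac1{\mathbb EX}\Big).$$

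Sum over the slots in (3), integrate over $x$, and substitute $x=y/\sqrt m$. This gives

$$\mathbb E[H\mathbf 1_{\mathcal E}]\le1+\sqrt m\,J(L),\qquad J(L)=\int_0^\infty\min\Big(1,\frac1{\beta(Ly+y^2/2)}\Big)dy.$$

Therefore

$$\limsup_m\mathbb P(H>\varepsilon\sqrt m)\le\mathbb P(\chi_{p+1}\le\sigma L)+J(L)/\varepsilon.$$

As $r\to\infty$ we have $p\to\infty$, so the first term vanishes. Finally, $J(L)\to0$ as $L\to\infty$ by dominated convergence. ∎

**Proof of Theorem B.** Put $\tilde G=(\sigma/\sqrt m)G$. We show that for every $\varepsilon>0$,

$$\lim_{r\to\infty}\limsup_{m\to\infty}\mathbb P\big(d_{\rm GHP}(\tilde G,\Gamma_r(G))>\varepsilon\big)=0.\tag{13}$$

Both spaces lie isometrically in the metric graph of $\tilde G$. Their Hausdorff distance there is at most $\sigma(H+1)/\sqrt m$, which Lemma 5 controls.

For the measures, fix $\delta>0$. Apply Lemma 5 with one sufficiently large number of marks, and recall that the rescaled total length of that skeleton is tight. This gives a constant $h$ such that, for large $m$ and with probability at least $1-\delta$, the space $\tilde G$ can be partitioned into at most $h$ cells of diameter at most $\delta$. This is a property of $G$ alone.

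Given such a $G$, fix a partition and sample $r$ marks. The fraction of marks in a cell of mass $\pi$ has mean $\pi$ and variance at most $\pi/r$. So the absolute errors, summed over cells, have mean at most $\sqrt{h/r}$. The Prokhorov distance between the two measures is at most $\delta$ plus this sum. Letting $r\to\infty$ and then $\delta\to0$ proves (13).

By the standard approximation theorem [B, Theorem 3.2], (10), (12) and (13) give $\tilde G\xrightarrow{d}M^{(k)}$. By (11), the same holds for the uniform connected simple graph. For the enumeration, divide the count in Lemma 3 by $\prod_vd_v!$, and use (11) and the value of $c$ from Lemma 4. ∎

## 6. Proof of Theorem A

This reduction follows standard lines. The size-biased order comes from Aldous [A2], and the transfer to simple graphs follows an idea in Riordan [R]. By (1), $D_n^3$ is uniformly integrable, so $\max_vd_v=o(n^{1/3})$.

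**Step 1: large components are found early.** Generate the configuration model as follows, ignoring isolated vertices. If a discovered vertex has an unpaired half-edge, pair it with a uniform other unpaired half-edge, whose owner is then discovered. Otherwise, discover the owner of a uniform unpaired half-edge.

Each new vertex is chosen among the undiscovered ones with probability proportional to its degree. The components form consecutive blocks in the order of discovery $v_1,v_2,\dots$.

Given the pairing, the components appear in an order size-biased by their edge counts $e_i=|C_i|-1+s_i$. So the conditional mean number of vertices discovered before $C_i$ is

$$\sum_{j\ne i}|C_j|\frac{e_j}{e_i+e_j}\le\frac{\sum_j|C_j|(|C_j|+s_j)}{|C_i|-1}=O_{\mathbb P}(n^{2/3}),$$

by (F2). Hence $C_i$ lies among the first $O_{\mathbb P}(n^{2/3})$ vertices discovered.

**Step 2: their degrees.** Let $0\le f(d)\le2+d^2$. The order of discovery has the law of the increasing order of independent exponential variables $\xi_v$ of rates $d_v$. Put

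$$Y_f(t)=n^{-2/3}\sum_vf(d_v)\,\mathbf 1\{\xi_v\le tn^{-1/3}\}.$$

Its mean tends to $t\,\mathbb E[Df(D)]$. Its variance is at most $n^{-2/3}\max_vf(d_v)$ times its mean, and so tends to 0. By monotonicity, $Y_f(t)\to t\,\mathbb E[Df(D)]$ in probability, uniformly on compact sets. Comparing with $f=1$ gives, for every $L$,

$$\max_{j\le Ln^{2/3}}\Big|\sum_{h\le j}f(d_{v_h})-j\,\frac{\mathbb E[Df(D)]}{\alpha}\Big|=o_{\mathbb P}(n^{2/3}).$$

By Step 1 and (F2), it follows that

$$\frac1{|C_i|}\sum_{v\in C_i}f(d_v)\xrightarrow{\mathbb P}\frac{\mathbb E[Df(D)]}\alpha.\tag{14}$$

The limit is $\sigma^2$ for $f(d)=(d-1)(d-2)$, and it is positive for $f(d)=\mathbf 1\{d\ge3\}$.

**Step 3: the configuration model.** Fix $j$. Given the partition of $[n]$ into components, the components are independent uniform connected pairings.

By Skorokhod's theorem, couple the partitions for different $n$ so that, for $i\le j$, the convergence in (F2) and these two instances of (14) hold almost surely. Then the degrees in $C_i$ eventually satisfy (2), with $m=|C_i|\sim\gamma_in^{2/3}$ and $k=k_i$. Apply Theorem B conditionally on the partitions. This gives the joint convergence of $n^{-1/3}C_1,\dots,n^{-1/3}C_j$ to the stated limit.

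**Step 4: the simple graph.** Let $\mathcal S$ be the event that the pairing is simple. By (F3), $\mathbb P(\mathcal S)\to e^{-3/4}$.

Fix $L$. Stop the exploration the first time a component is completed with at least $Ln^{2/3}$ vertices discovered. The explored part $U$ has at most $Ln^{2/3}+|C_1|=o_{\mathbb P}(n)$ vertices.

Given $U$, the rest is a configuration model. By uniform integrability, removing $o(n)$ vertices does not change the limits in (F3). So the conditional probability $\pi(U)$ that the rest is simple tends to $e^{-3/4}$ in probability.

The law of $U$ given $\mathcal S$ has density

$$\psi=\mathbf 1\{U\text{ simple}\}\,\pi(U)/\mathbb P(\mathcal S)$$

with respect to its unconditioned law. This density is bounded and is at most $1+o_{\mathbb P}(1)$. Hence the total variation distance between the two laws, $\mathbb E(\psi-1)_+$, tends to 0.

If $C_1,\dots,C_j$ lie in $U$, they are its $j$ largest components. Conditioning on $\mathcal S$ therefore changes the law of $(C_1,\dots,C_j)$, in total variation, by at most

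$$o(1)+\big(1+1/\mathbb P(\mathcal S)\big)\,\mathbb P(C_i\not\subset U\text{ for some }i\le j).$$

By Step 1, this vanishes as $n\to\infty$ and then $L\to\infty$. So the uniform simple graph has the same limit. ∎

**Remark (the vacant set).** The vacant-set limit [BS, Theorem 2.6] is an application of Theorem A, and that deduction is unchanged. Given its degrees, the vacant graph of a random walk on a random regular graph is a uniform simple graph, or a configuration model in the multigraph version [CF, ČT]. In the critical window its degrees satisfy (1) in probability, by the estimates of [ČT]. The sampling algorithm [BS, Theorem 3.2], on which the original proof is built, is not needed.

## References

[A1] D. Aldous, The continuum random tree III, *Ann. Probab.* 21 (1993).

[A2] D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, *Ann. Probab.* 25 (1997).

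[AB] L. Addario-Berry, Tail bounds for the height and width of a random tree with a given degree sequence, *Random Structures Algorithms* 41 (2012).

[ABG1] L. Addario-Berry, N. Broutin, C. Goldschmidt, The continuum limit of critical random graphs, *Probab. Theory Related Fields* 152 (2012).

[ABG2] L. Addario-Berry, N. Broutin, C. Goldschmidt, Critical random graphs: limiting constructions and distributional properties, *Electron. J. Probab.* 15 (2010).

[AC] L. Addario-Berry, G. Crudele, Universal diameter bounds for random graphs with given degrees, arXiv:2507.10759.

[AD] L. Addario-Berry, S. Donderwinkel, Random trees have height $O(\sqrt n)$, arXiv:2201.11773.

[AG] L. Addario-Berry, C. Goldschmidt, Scaling limits of random graphs, arXiv:2410.13152.

[ALW] S. Athreya, W. Löhr, A. Winter, The gap between Gromov-vague and Gromov–Hausdorff-vague topology, *Stochastic Process. Appl.* 126 (2016).

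[B] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[BHS] S. Bhamidi, R. van der Hofstad, S. Sen, The multiplicative coalescent, inhomogeneous continuum random trees, and new universality classes for critical random graphs, *Probab. Theory Related Fields* 170 (2018).

[BM] N. Broutin, J.-F. Marckert, Asymptotics of trees with a prescribed degree sequence and applications, *Random Structures Algorithms* 44 (2014).

[BR1] A. Blanc-Renaudie, Limit of trees with fixed degree sequence, arXiv:2110.03378.

[BR2] A. Blanc-Renaudie, Limit of connected multigraph with fixed degree sequence, arXiv:2112.07725.

[BS] S. Bhamidi, S. Sen, Geometry of the vacant set left by random walk on random graphs, Wright's constants, and critical random graphs with prescribed degrees, arXiv:1608.07153.

[CF] C. Cooper, A. Frieze, Component structure of the vacant set induced by a random walk on a random graph, *Random Structures Algorithms* 42 (2013).

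[CKG] G. Conchon-Kerjan, C. Goldschmidt, The stable graph: the metric space scaling limit of a critical random graph with i.i.d. power-law degrees, arXiv:2002.04954.

[CP] M. Camarri, J. Pitman, Limit distributions and random trees derived from the birthday problem with unequal probabilities, *Electron. J. Probab.* 5 (2000).

[ČT] J. Černý, A. Teixeira, Critical window for the vacant set left by random walk on random regular graphs, arXiv:1101.1978.

[DHLS] S. Dhara, R. van der Hofstad, J. van Leeuwaarden, S. Sen, Critical window for the configuration model: finite third moment degrees, *Electron. J. Probab.* 22 (2017). Theorem numbers refer to arXiv:1605.02868.

[DM] N. Deo, P. Micikevicius, A new encoding for labeled trees employing a stack and a queue, *Bull. Inst. Combin. Appl.* 34 (2002).

[H] R. van der Hofstad, *Random Graphs and Complex Networks*, vol. 1, Cambridge University Press, 2017.

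[J] S. Janson, The probability that a random multigraph is simple, *Combin. Probab. Comput.* 18 (2009).

[LG] J.-F. Le Gall, Random trees and applications, *Probab. Surv.* 2 (2005).

[N] E. H. Neville, The codifying of tree-structure, *Proc. Cambridge Philos. Soc.* 49 (1953).

[R] O. Riordan, The phase transition in the configuration model, *Combin. Probab. Comput.* 21 (2012).
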